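\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{$f$-Vectors of Triangulated Balls\\ of Dimension at Most Eight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the $f$-vectors of triangulated balls through dimension eight. In dimensions seven and eight the answer involves a new kind of condition, which restricts the position of the boundary variables inside an order ideal of monomials. The same characterization holds in every higher dimension for balls whose boundary has $g_3=0$. We also construct, in all dimensions, a family of balls whose $h$-vectors include those found by Kolins and the decreasing ones found by Lee and Schmidt.
\end{abstract}

\section{Introduction}

Which sequences of integers count the faces of a triangulated ball? For spheres the corresponding question is settled. The $g$-theorem of Billera and Lee \cite{BL1} and Stanley \cite{Stanleyg} describes the $f$-vectors of simplicial polytopes, and the work of Adiprasito, Papadakis and Petrotou \cite{Adi,PP,APP} extends it to homology spheres.

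Billera and Lee \cite{BL2} proposed a description for balls. It is correct in dimensions three and four, by results of Lee and Schmidt \cite{LS} and of Kolins \cite{Kolins}. Kolins showed that it fails in all higher dimensions. He conjectured a replacement in dimension five, and asked for even a conjectural answer beyond that. Further necessary conditions were found recently by Grisales G\'omez, Murai and Novik \cite{GMN}.

In this paper we give necessary and sufficient conditions through dimension eight. The conditions also apply in all higher dimensions when the boundary sphere has $g_3=0$. Up to dimension six, every $h$-vector comes from a simple family of unimodal vectors by increasing $h_1$. Most of our work concerns dimensions seven and eight. There one must also increase $h_2$, and the amount by which this can be done depends on how many edges between boundary vertices can be absent from a ball with prescribed face numbers. We do not settle the general case in dimensions nine and higher.

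For necessity we use anisotropy to separate the kernel of a general linear form from the ideal of interior faces, and then pass to an initial ideal. For sufficiency we start from Kolins' idea of deleting a ball from a Billera--Lee sphere. The order ideals that we need are in general not compressed, so we add some of the vertices by separate operations.

Section \ref{S:back} collects background material, and section \ref{S:state} states the results. Necessity is proved in section \ref{S:nec} and sufficiency in section \ref{S:const}. Section \ref{S:cons} contains consequences and an example.

\section{Notation and Background}\label{S:back}

We follow \cite{StanleyCCA} for face rings and \cite{RS} for PL topology. Homology balls and spheres are taken over the integers. We write $[i,j]=\{i,\ldots,j\}$ and $[n]=[1,n]$, and $*$ denotes the join.

The $h$-vector of a $(d-1)$-dimensional complex $\Delta$ is defined by
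\[
h(\Delta,\xi)=\sum_i h_i\xi^i=\sum_i f_{i-1}\xi^i(1-\xi)^{d-i},
\]
and $g_i=h_i-h_{i-1}$. If $B$ is a homology $(d-1)$-ball, then its interior faces contribute $\xi^dh(B,1/\xi)$ to this sum, and
\begin{equation}\label{E:DS}
(1-\xi)h(\partial B,\xi)=h(B,\xi)-\xi^dh(B,1/\xi).
\end{equation}
If $B$ is a PL $(d-1)$-ball in a PL $(d-1)$-sphere $S$, then the remaining facets generate a PL ball $S-B$ with the same boundary, and
\begin{equation}\label{E:comp}
h(S-B,\xi)=h(S,\xi)-\xi^dh(B,1/\xi).
\end{equation}
A shellable complex with $h_d=0$ in which every ridge lies in at most two facets is a PL ball \cite{DK}. To \emph{stack} on a ball is to attach a simplex with one new vertex along a boundary ridge. This increases $h_1$ by one and changes no other entry. A ball is \emph{stacked} if it arises from a simplex by repeated stacking.

An \emph{order ideal} is a non-empty set $N$ of monomials closed under taking divisors. Let $N_j$ be its set of monomials of degree $j$. Its \emph{degree sequence} is $(|N_0|,|N_1|,\ldots)$, and such sequences are the \emph{$M$-vectors}. For a set $Y$ of variables, $N(Y)$ consists of the monomials of $N$ that involve only $Y$.

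Given an order on the variables, write $m\prec m'$ if $m$ has the smaller exponent in the last variable where $m$ and $m'$ differ. We use this order also between monomials of different degrees. An order ideal is \emph{compressed} if each $N_j$ is an initial segment of the monomials of degree $j$. By Macaulay's theorem every $M$-vector is the degree sequence of a compressed order ideal. We need the following extension.

\begin{lemma}\label{L:shakin}
Fix a subset of the variables, order it in any way, and forbid a final segment of the quadratic monomials in this subset, together with all their multiples. Call a variable special if it is the last variable of a forbidden quadratic monomial. Now order all the variables so that the special ones come last and keep their relative order. If some order ideal of allowed monomials has degree sequence $e$, then the first $e_j$ allowed monomials of each degree $j$ form an order ideal.
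\end{lemma}

\begin{proof}
When the ordered subset is a final segment of the variables, this is Shakin's theorem on piecewise lexsegment ideals \cite{Shakin}; see also \cite{MP}. In general the allowed monomials fall into consecutive blocks. The first block consists of the monomials in the non-special variables. Each later block consists of one special variable times the monomials in a fixed set of non-special variables. Reordering the non-special variables does not change how many monomials are chosen from each block, and each block stays compressed. A later block is used in some degree only if the first block is complete in that degree. So the chosen set is still closed under taking divisors.
\end{proof}

We can also \emph{compress $N$ in a set $W$} of variables. For each monomial $\mu$ in the other variables, consider the \emph{layer} of monomials $m$ in $W$ with $\mu m\in N$, and replace it by the compressed order ideal with the same degree sequence. Inclusions between layers are preserved, so the result is an order ideal. When there are forbidden monomials in $W$, the same can be done using Lemma \ref{L:shakin}.

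Finally, let $R$ be a standard graded algebra over a field of characteristic zero and let $\ell$ be a general linear form. Green's hyperplane restriction theorem \cite{Green} implies
\begin{equation}\label{E:green}
\dim R_{j+1}\le(\dim \ell R_j)^{\langle j\rangle},
\end{equation}
where $k^{\langle j\rangle}$ is Macaulay's pseudo-power.

\section{Known Conditions and the Characterization}\label{S:state}

Let $h=(h_0,\ldots,h_d)$ be an integer vector, with $h_i=0$ outside this range, and let $D=\lfloor d/2\rfloor$. The Billera--Lee conditions require that the numbers $h_i-h_{d+k-i}$, $0\le i\le (d+k-1)/2$, form an $M$-vector for each $0\le k\le d+1$. They hold for homology balls by the $g$-theorem for homology spheres. Define
\[
G(h)=(h_i-h_{d-i})_{0\le i\le D},\qquad e(h)=(\max\{h_i-h_{i-1},0\})_{0\le i\le d}.
\]
For a ball, $G(h)$ is the $g$-vector of the boundary. Call $h$ \emph{basic} if $G(h)$ and $e(h)$ are $M$-vectors and $e_i(h)=0$ for $i>D$. A basic vector increases up to some index $p\le D$ and then weakly decreases to $h_d=0$.

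\begin{thm}\label{T:basic}
Every basic vector is the $h$-vector of a PL $(d-1)$-ball.
\end{thm}

Kolins \cite{Kolins} proved this for vectors that weakly increase up to index $D-1$, and Lee and Schmidt \cite{LS} proved it for $p\le1$.

Now suppose that $h_4>h_3$ and that $G(h)$ is an $M$-vector. For integers $s,t\ge0$ put
\[
b=h-(0,s,t,0,\ldots,0),\quad e=e(b),\quad c=G(b),\quad w=h_{d-1},\quad q=\binom{G_1(h)+1}{2}-t.
\]
If $b$ is basic then $e_1=c_1-1+w$ and $0\le c_2\le q$. Let $q^-=q-k$, where $k\ge0$ is the least integer with $\binom{k+1}{2}\ge q$.

We call $(s,t)$ \emph{admissible} if $b$ is basic and the following holds. If $w>0$ and $q<\binom{c_1+1}{2}$, then there is an order ideal $N$ with degree sequence $e$, and there are sets $Y^-\subset Y$ consisting of $c_1-1$ and $c_1$ of its variables, such that
\begin{gather}
|N_2(Y)|\le q,\qquad |N_2(Y^-)|\le q^-,\label{E:A}\\
|N_j(Y^-)|\ge c_j-c_{j-1}\quad\text{for all } j\ge2.\label{E:B}
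\end{gather}
Such an $N$ is a \emph{witness} for $(s,t)$.

\begin{thm}\label{T:main}
Let $d\ge6$, and suppose that $d\le9$ or that $h_3=h_{d-3}$. The following are equivalent.
\begin{enumerate}
\item $h$ is the $h$-vector of a homology $(d-1)$-ball.
\item $h$ is the $h$-vector of a PL $(d-1)$-ball.
\item Both $h$ and $G(h)$ are $M$-vectors. If $h_4\le h_3$, then $h-(0,s,0,\ldots,0)$ is basic for some $s\ge0$. If $h_4>h_3$, then there is an admissible pair $(s,t)$.
\end{enumerate}
\end{thm}

\section{New Necessary Conditions}\label{S:nec}

In this section we prove that (1) implies (3) in Theorem \ref{T:main}. Let $\Delta$ be a homology $(d-1)$-ball with $h$-vector $h$, and write $G=G(h)$.

\subsection{The Ideal of Interior Faces}

The next lemma is a form of Adiprasito's biased pairing property \cite{Adi,APP}.

\begin{lemma}\label{L:alg}
There are a standard graded algebra $A$ in characteristic zero with Hilbert function $h$ and a homogeneous ideal $\omega\subset A$ with the following properties. We have $\dim\omega_j=h_{d-j}$ for $j\le D$, and a general linear form is injective on $\omega_j$ for $j<D$.
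\end{lemma}

\begin{proof}
Let $\Sigma=\Delta\cup(v*\partial\Delta)$. Let $\hat A$ be the Artinian reduction of its face ring by linear forms with indeterminate coefficients, over the field that these coefficients generate over $\mathbb Q$. Let $\ell$ be the sum of the variables. By \cite[Theorems 1.2 and 1.3]{KX}, we have $\ell^{d-2j}u^2\ne0$ for every non-zero $u\in\hat A_j$ with $j\le D$.

The algebra $A=\hat A/(x_v)$ is an Artinian reduction for $\Delta$. Let $\hat\omega\subset\hat A$ be generated by the interior faces of $\Delta$. It is the kernel of the restriction to the star of $v$, so by (\ref{E:DS})
\[
\dim\hat\omega_j=h_j+h_{j-1}(\partial\Delta)-h_j(\partial\Delta)=h_{d-j}.
\]
Since $x_v\hat\omega=0$, any element of $\hat\omega\cap(x_v)$ has square zero. Hence $\hat\omega$ maps injectively to $A$ in degrees at most $D$. Let $\omega$ be its image. The last assertion holds because $\ell$ is injective on $\hat A_j$ for $j<D$.
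\end{proof}

It follows that $h$ is an $M$-vector, that $G$ is the Hilbert function of $\bar A=A/\omega$ through degree $D$, and that $h_D\ge h_{D+1}\ge\cdots\ge h_d$. If $h_3=h_{d-3}$, then $A_j=\omega_j$ for $j\ge3$, so a general linear form is injective on $A_j$ for $3\le j<D$.

\subsection{The Kernel of a General Linear Form}

From now on $\ell$ ranges over a dense open subset of $A_1$ on which Lemma \ref{L:alg} and (\ref{E:green}) apply, and on which all the spaces defined below have constant dimension. An element of such a space extends to a rational function of $\ell$. We may therefore differentiate its defining equations in any direction $x\in A_1$. A prime denotes this derivative, so $\ell'=x$.

Suppose first that $h_4\le h_3$. Then $h$ weakly decreases from $h_3$ on. For $d\le9$ this was just shown. For $d\ge10$ we have $\ell A_3=A_4$, and so $\ell A_j=A_{j+1}$ for all $j\ge3$. If $h_3\le h_2$, then $h$ is basic, because $h_2-h_1\le\binom{h_1}{2}$.

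If $h_3>h_2$, let $K=\{y\in A_1:\ell y=0\}$ and $s=\dim K$. Differentiating gives $xy=-\ell y'$, so $A_1K\subset\ell A_1$. Also $\ell\notin K$, since $A_2\ne0$. Hence the Hilbert function of $A/(\ell,K)$ begins with $1,\ h_1-s-1,\ h_2-h_1+s$, and its next value is at least $h_3-h_2$. Moreover $K\cap\omega=0$, so $\dim\ell\bar A_1\le G_1-s$. By (\ref{E:green}) the vector $(1,G_1-s,G_2,\ldots)$ is an $M$-vector. Thus $h-(0,s,0,\ldots,0)$ is basic.

For the rest of the section suppose that $h_4>h_3$, so that $D\ge4$. Put
\[
K_1=\{y\in A_1:\ell^2y=0\},\quad K_2=\{u\in A_2:\ell u=0\},\quad s=\dim K_1,\quad t=\dim K_2.
\]
We will show that $(s,t)$ is admissible. Lemma \ref{L:alg} gives
\begin{equation}\label{E:K}
K_i\cap\omega=0,\qquad \omega_1K_i=0\qquad(i=1,2).
\end{equation}
Differentiating gives $\ell(2xy+\ell y')=0$ for $y\in K_1$ and $xu=-\ell u'$ for $u\in K_2$. So $A_1K_1\subset K_2+\ell A_1$ and $A_1K_2\subset\ell A_2$. Also $\ell\notin K_1$, since $A_3\neq0$. Therefore the algebra
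\[
R=A/(\ell,K_1,K_2)
\]
has $\dim R_j=b_j-b_{j-1}$ for $j\le3$ and $\dim R_4\ge b_4-b_3$. If $h_3=h_{d-3}$, equality holds for all $j\le D$. Hence $e$ is an $M$-vector.

Let $R^-=R/(\omega_1)$. It surjects onto the cokernel of $\ell$ acting on the graded vector space $A/(\omega+K_1+K_2)$, whose components have dimensions $c_j$ by (\ref{E:K}). Thus
\begin{equation}\label{E:lower}
\dim R^-_j\ge c_j-c_{j-1}.
\end{equation}
Since $\dim\ell\bar A_2\le c_2$, inequality (\ref{E:green}) gives $c_3\le c_2^{\langle2\rangle}$.

Suppose that $\ell\in K_1+\omega_1$, and let $P=\{y\in A_1:\omega_1y=0\}$. Since $\ell$ is general and $P$ does not depend on it, $A_1=P+\omega_1$. The sum is direct, because $A_1$ annihilates $P\cap\omega_1$. The component $y$ of $\ell$ in $P$ is a general element of $P$ and satisfies $y^3=\ell^2y=0$. So $P^3=0$, which gives $P\subset K_1$ and $P^2\subset K_2$. Then $c_1=c_2=0$. In this case $b$ is basic and no witness is required.

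We may now assume that $\ell\notin K_1+\omega_1$. Then $\dim R^-_1=c_1-1$, and (\ref{E:lower}) gives $c_2\le\binom{c_1+1}{2}$. So $b$ is basic. It remains to find a witness when $w>0$.

\subsection{The Order Ideal}

Let $z_1,\ldots,z_w$ be a basis of $\omega_1$, and put $U=K_2+\omega_1A_1$. By (\ref{E:K}) we have $\dim A_2/U\le q$. For all but finitely many scalars $\mu$, the form $\ell+\mu z_1$ is general, and by (\ref{E:K}) it has the same kernel $K_2$. The dimension of $K_2+(\mu^{-1}\ell+z_1,z_2,\ldots,z_w)A_1$ can only drop when we specialize to $\mu^{-1}=0$. Therefore
\begin{equation}\label{E:upper}
\dim\bigl(R/(z_2,\ldots,z_w)\bigr)_2\le q.
\end{equation}

Complete $z_1,\ldots,z_w$ to a basis of $R_1$ by a set $Y^-$, and put $Y=Y^-\cup\{z_1\}$. Let $N$ be the set of standard monomials of $R$ for the graded reverse lexicographic term order whose smallest variables are $z_1>\cdots>z_w$. By \cite[Proposition 15.12]{Eis}, the standard monomials of $R/(z_2,\ldots,z_w)$ and of $R^-$ are $N(Y)$ and $N(Y^-)$. So (\ref{E:upper}) gives the first inequality of (\ref{E:A}), and (\ref{E:lower}) gives (\ref{E:B}).

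CLAIM: At most $q^-$ members of $N_2(Y^-)$ divide a member of $N_3$.

Let $\Theta\subset R_2^-$ be the image of the space of all $\theta\in A_2$ with $\omega_1\theta=0$ and $A_1\theta\subset(\ell,\omega_1)$. If $\theta$ has non-zero image, expand it in $R$ in standard monomials. Its leading monomial lies in $N_2(Y^-)$, and the two conditions on $\theta$ show that no cubic multiple of this monomial is standard. There are $\dim\Theta$ such leading monomials. It thus suffices to prove $\dim R^-_2/\Theta\le q^-$.

Let $T=\{y\in A_1:\ell y\in U\}$ and $k=\dim A_1/T$. Then $\dim R_2^-\le q-k$. For $y\in T$ choose $u\in K_2$ with $u\equiv\ell y$ modulo $(\omega_1)$. Differentiating gives $u'\equiv xy+\ell y'$ and $\omega_1u'=0$. Differentiating $\ell^2y\in(\omega_1)$ twice gives $A_2y\subset(\ell,\omega_1)$. Taking $\theta=u'$, we see that the class of $xy$ lies in $\Theta$ for every $x\in A_1$.

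If $\ell\notin T$, then $R_2^-/\Theta$ is spanned by the quadratic monomials in $k-1$ linear forms. Its dimension is therefore at most $\min\{q-k,\binom k2\}\le q^-$. If $\ell\in T$, then $\ell^3\in(\omega_1)$, and $\ell^2$ is congruent modulo $(\omega_1)$ to an element annihilated by $\omega_1$. Powers of general linear forms span $A_2$ and $A_3$, so $\Theta=R^-_2$. This proves the claim.

If $|N_2(Y^-)|>q^-$, the claim lets us delete members of $N_2(Y^-)$ until exactly $q^-$ remain. We replace them by quadratic monomials in $Y$ divisible by $z_1$. There is room for these because $|N_2(Y)|\le q\le q^-+c_1$, and (\ref{E:B}) persists because $q^-\ge c_2-c_1$. Finally delete all monomials of degree greater than $D$. If $d\le9$, also delete monomials of degree four until $e_4$ remain, deleting those in $Y^-$ last. Since $e_4\ge c_4-c_3$, the result is a witness.

\section{Construction Methods}\label{S:const}

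For sequences $e$ and $c$, where $e_i=0$ for $i>D$, define
\[
H(e,c)=\sum_i e_i(\xi^i+\cdots+\xi^{d-i})-\sum_i c_i\xi^{d-i}.
\]
Suppose that $B$ is a PL $d$-ball with $h$-vector $e$ and that $\B\subset\partial B$ is a PL $(d-1)$-ball with $h$-vector $c$. By (\ref{E:DS}) and (\ref{E:comp}), the ball $\partial B-\B$ has $h$-polynomial $H(e,c)$.

\subsection{Squeezed Balls and Their Complements}

We use the squeezed balls of \cite{BL1,Kalai}, allowing pairs of vertices to move in both directions. Let $n=2k+\epsilon$ with $\epsilon\in\{0,1\}$. Take a line of vertices $p_i$, $i\in\mathbb Z$, where $p_i=i+\epsilon$ for $i\ge1$ and the other $p_i$ are additional vertices. There are \emph{right} variables $X_1,X_2,\ldots$ and \emph{left} variables $X_{-1},X_{-2},\ldots$, and we put $X_0=1$. For $m=X_{\delta_1}\cdots X_{\delta_k}$ with $\delta_1\le\cdots\le\delta_k$, let
\[
\sigma_n(m)=[\epsilon]\cup\bigcup_{i=1}^k\{p_{2i-1+\delta_i},\,p_{2i+\delta_i}\}.
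\]
An order ideal is \emph{shifted} if it is closed under moving the index of one factor a step toward zero. For a shifted $N$ of degree at most $k$, let $B_n(N)$ be the complex with facets $\sigma_n(m)$, $m\in N$.

Ordering these facets by $\sum|\delta_i|$ gives a shelling. The restriction face $r(m)$ consists of the outer vertex of each displaced pair. Indeed, after deleting such a vertex we can move its pair, and the pairs inside it with the same displacement, one step inward. This gives an earlier facet. Conversely, the vertices of $r(m)$ are pairwise non-adjacent on the line, so a facet containing them has every pair displaced at least as far as in $\sigma_n(m)$. By Gale's evenness condition each ridge lies in at most two facets. So $B_n(N)$ is a PL $(n-1)$-ball whose $h$-vector is the degree sequence of $N$.

Unless we say otherwise, all variables are right variables. Let $N$ be shifted of degree at most $(n-1)/2$, and put $v_j=n-2j$ for $0\le j\le(n-1)/2$. We may continue this list by further distinct vertices $v_j$ that lie in every facet of $B_n(N)$. A \emph{chain} in $N$ is a sequence $C^0=\{1\},C^1,C^2,\ldots$ of subsets of $N$, indexed like the $v_j$ and with $j\le n-2$, having two properties. Each $C^j$ is empty or is a shifted order ideal of degree at most $j$. Each member of $C^j$ of degree less than $j$ lies in $C^{j-1}$. The next lemma reformulates and extends the construction in \cite{Kolins}.

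\begin{lemma}\label{L:chain}
(a) For any chain, the sets $\sigma_n(m)\setminus v_j$ with $m\in C^j$ are the facets of a PL ball in $\partial B_n(N)$ with $h_j=|C^j|$.

(b) Let $N$ be compressed, and let $(c_0,\ldots,c_p)$ be an $M$-vector with $c_j\le c_{j-1}+|N_j|$. Put $C^0=\{1\}$, and let $C^j$ consist of the first $c_j$ members of $C^{j-1}\cup N_j$ in the order $\prec$. Then these sets have the two properties of a chain.
\end{lemma}

\begin{proof}
(a) The least positive integer missing from a facet of $B_n(N)$ has the parity of $n+1$. Hence, for $j\le(n-1)/2$, every facet containing $\sigma_n(m)\setminus v_j$ contains $v_j$. For larger $j$ this holds by the choice of $v_j$. So the given sets are boundary ridges.

Order them by $j$, and then by the shelling of $B_n(N)$. We claim that the restriction face is $r(m)\cup\{v_i:\deg m\le i<j\}$, which has size $j$. Deleting a vertex of $r(m)$ leads to an earlier member of $C^j$, and deleting $v_i$ leads to $\sigma_n(m)\setminus v_i$. Suppose that an earlier set $\sigma_n(m')\setminus v_i$ contains $r(m)$. Then $\deg m\le\deg m'\le i<j$, so it misses the vertex $v_i$ of the proposed restriction face.

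(b) Let $Q^j$ be the first $c_j$ monomials of degree at most $j$. Homogenizing with a new first variable identifies the $Q^j$ with the graded parts of a compressed order ideal. So each member of $Q^j$ of degree less than $j$ lies in $Q^{j-1}$. By induction, $Q^j\cap N\subset C^j$.

Let $m\in C^j$ have degree $j$. As $N$ is compressed, it contains every monomial of degree at most $j$ preceding $m$. If $m\notin Q^j$, then $Q^j\cup\{m\}\subset C^j$, which is too many elements. So $m\in Q^j$, and all those monomials lie in $C^j$. If $m\in C^j$ has smaller degree, then the monomials obtained from it by shifting lie in $C^{j-1}$ and precede $m$, so they lie in $C^j$. Thus $C^j$ is shifted. The second property is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:basic}]
Let $N$ be compressed with degree sequence $e=e(h)$, let $p$ be its degree, and let $S=\partial B_{d+1}(N)$. The vector $h(S)$ is symmetric, agrees with $h$ through index $p$, and is constant from $p$ to $d-p$. Put $c_j=h_j(S)-h_{d-j}$.

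For $j\le p$ we have $c_j=G_j(h)$ and $c_j-c_{j-1}\le e_j$, so Lemma \ref{L:chain}(b) provides $C^0,\ldots,C^p$. For $j\ge p$ the numbers $c_j$ weakly decrease, and they vanish for $j\ge d-p$. For $j>p$ let $C^j$ be the first $c_j$ members of $C^{j-1}$. The vertices $1,\ldots,d+1-2p$ lie in every facet, so there are enough of them to define $v_j$ for all $j<d-p$. Lemma \ref{L:chain}(a) gives a ball $\B\subset S$ with $h$-vector $c$. By (\ref{E:comp}), $h(S-\B)=h$.
\end{proof}

Together with stacking, this proves that (3) implies (2) in Theorem \ref{T:main} when $h_4\le h_3$. From now on $h_4>h_3$, and hence $d\ge8$.

\subsection{Adding Vertices}

The following operation is a version for balls of Shemer's sewing \cite{Shemer}. For a sequence $e$, write $e^+=(0,e_0,e_1,\ldots)$.

\begin{lemma}\label{L:add}
Let $E\subset\Delta$ be PL $(d-1)$-balls with $h_i(E)=0$ for $i\ge D$, and let $F_0\subset\partial E\cap\partial\Delta$ be a PL $(d-2)$-ball. Suppose that $F\subset\partial\Delta$ arises from $F_0$ by $u$ stackings whose new vertices are not in $E$. For a new vertex $x$, replace $E$ by $x*(\partial E-F_0)$, and attach the cones from $x$ over the $u$ added facets. The result is a PL ball with boundary $(\partial\Delta-F)\cup(x*\partial F)$ and $h$-polynomial
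\[
h(\Delta,\xi)+H(h(E)^+,h(F_0)^+)+u\xi^2.
\]
\end{lemma}

\begin{proof}
Complete $\Delta$ to a sphere by a cone over its boundary, and replace $E$ by $x*\partial E$. By (\ref{E:DS}) this adds $H(h(E)^+,0)$ to the $h$-polynomial of the sphere. The cone and $x*F_0$ meet in $F_0$, so their union is a PL ball. Deleting this ball and using (\ref{E:comp}) proves the case $u=0$. Each further simplex contains one new edge at $x$ and is attached along the two ridges that do not contain this edge. It therefore adds $\xi^2$.
\end{proof}

A \emph{frame} of $\Delta$ is a stacked $(d-2)$-ball $\Phi\subset\partial\Delta$ that is a cone and contains all the boundary vertices. Write $\Phi=v*\Psi$. Adding to $\Psi$ any one facet of $v*\partial\Psi$ gives a stacked ball $\Psi'\subset\partial\Phi$ with the same vertices as $\Phi$. So if $\Phi$ is replaced in the boundary by $x*\partial\Phi$, then $x*\Psi'$ is a new frame. It can be chosen to contain any prescribed facet of $x*\partial\Phi$.

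\begin{lemma}\label{L:frame}
Let $\Delta$ be a PL $(d-1)$-ball with $d+g$ boundary vertices and a frame $\Phi$.

(a) If $s\ge0$ and $0\le t\le\binom{g+s+1}{2}-\binom{g+1}{2}$, then some PL ball has $h$-polynomial $h(\Delta,\xi)+s\xi+t\xi^2$.

(b) Let $\phi$ be a facet of $\Phi$ and let $v\in\phi$ satisfy $\phi\setminus v\in\partial\Phi$. Let $E_1\supset\cdots\supset E_a$ be PL $(d-1)$-balls in $\Delta$ that are cones with apex $v$ and have $h_j(E_i)=0$ for $j\ge D$. Suppose that $\phi\in\partial E_i$ and that $E_i$ has no other vertices on $\partial\Delta$. Then some PL ball with a frame has $d+g+a$ boundary vertices and $h$-polynomial
\[
h(\Delta,\xi)+\sum_{i=1}^a\left(H(h(E_i)^+,(0,1))+(g+i)\xi^2\right).
\]
\end{lemma}

\begin{proof}
The frame has $g+2$ facets. Attaching a cone over a stacked subball with $k+1$ facets adds $\xi+k\xi^2$. For (a), attach cones over whole frames as long as possible, then a cone over part of a frame, and then stack.

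For (b), apply Lemma \ref{L:add} with $E=E_1$, $F_0=\phi$ and $F=\Phi$. The new ball contains the balls obtained from $E_2,\ldots,E_a$ by replacing $v$ with $x$. It has a frame with apex $x$ that contains $(\phi\setminus v)\cup x$. Now use induction on $a$.
\end{proof}

Put $\lambda=[2,d-2]$ and $\kappa=[2,d-3]$. Call $\partial\Delta$ \emph{standard} if its vertex set is $[n]$ for some $n$, and the link of $\lambda$ in it is the cycle
\[
P=(1,d-1,d,\ldots,n).
\]
Joining $\lambda$ with a spanning path of $P$ then gives a frame. Two kinds of balls have standard boundary when their $h$-vectors vanish above index $(d-1)/2$: the balls $B_d(C)$ in right variables, and the balls of Lemma \ref{L:chain}(a) inside $\partial B_{d+1}(N)$. In both cases the facets containing $\lambda$ are the sets $[d-2]\cup\{i,i+1\}$ with $d-1\le i<n$.

\begin{lemma}\label{L:cycle}
Apply Lemma \ref{L:add} to a ball with standard boundary. Suppose that the facets of $F$ containing $\kappa$ are exactly those of $\lambda*P_1$, where $P_1\subset P$ is a path with at least one edge. Replace $P_1$ in $P$ by a path of length two through $x$, and delete any one edge of the resulting cycle to obtain a path $P_2$. Then the new ball has a frame that is a cone over each vertex of $\kappa$, and whose facets containing $\lambda$ are those of $\lambda*P_2$.
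\end{lemma}

\begin{proof}
The stacked ball $\lambda*P_2$ lies in the new boundary and misses only the inner vertices of $P_1$. We also have $\kappa*P_1\subset\partial F$. Start at an end of $P_1$ that is adjacent to $x$ in $P_2$, and add the facets of $x*\kappa*P_1$ in order, omitting the last one. Each step is a stacking, and together they supply the missing vertices.
\end{proof}

\subsection{Choosing the Order Ideal}

Assume condition (3) of Theorem \ref{T:main}. Choose an admissible pair with $t$ minimal and, subject to this, with $s$ maximal. The vector $b$ weakly increases through index $D$. For $d\le9$ this follows from $e_4>0$, and for $d\ge10$ it follows from $b_j=b_{d-j}$ for $3\le j\le D$. Hence $\sum b_i\xi^i=H(e,c)$ and $c_j-c_{j-1}\le e_j$.

If $q\ge\binom{c_1+1}{2}$, then the ball constructed for $b$ in Theorem \ref{T:basic} has standard boundary, and Lemma \ref{L:frame}(a) turns it into a ball with $h$-vector $h$. So assume that $r=\binom{c_1+1}{2}-q$ is positive. By Lemma \ref{L:frame}(a), it is enough to construct a PL ball that has a frame and has $h$-polynomial
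\begin{equation}\label{E:goal}
H(e,c)+r\xi^2.
\end{equation}
Write $q=\binom{\gamma+1}{2}+\rho$ with $0\le\rho\le\gamma$, and put $a=c_1-\gamma-1\ge0$ and $u=\gamma+1-\rho$. Then
\begin{equation}\label{E:r}
r=u+\sum_{i=1}^a(\gamma+1+i).
\end{equation}

When $\gamma\ge1$ we name and order the $e_1$ variables as
\[
y_1,\ldots,y_{\gamma-1},\ z_1,\ldots,z_w,\ x_0,x_1,\ldots,x_a.
\]
Here $Y^-$ consists of the $y_i$ and the $x_i$, and $Y$ also contains $z_1$ if $w>0$. Let $V=\{y_1,\ldots,y_{\rho-1},z_1,\ldots,z_w\}$ if $\rho\ge1$, and let $V=\{z_2,\ldots,z_w\}$ if $\rho=0$.

\begin{lemma}\label{L:normal}
There is an order ideal $N$ with degree sequence $e$ of one of the following two types.

Type I. Some set $Y$ of $c_1$ variables has $|N_2(Y)|\le q$ and $|N_j(Y)|\ge c_j$ for all $j$.

Type II. We have $\gamma\ge1$ and $N=L\sqcup x_0M\sqcup x_1M^{(1)}\sqcup\cdots\sqcup x_aM^{(a)}$, where:
\begin{itemize}
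\item $L$ is compressed in the $y_i$ and $z_i$, and $M\subset L$ is compressed in $V$;
\item the members of $M$ of degree at least two involve only variables of $Y$;
\item $M^{(1)}\supset\cdots\supset M^{(a)}$ are non-empty initial segments of $1,z_2,\ldots,z_w$;
\item $N(Y^-)$ is compressed and satisfies (\ref{E:B});
\item if $a\ge1$ or $\rho=0$, then $w>0$ and $|N_2(Y^-)|=q^-$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $w=0$. Then $b_1=c_1$, and $b_2\le q$ because $h$ is an $M$-vector. If $q\le\binom{c_1}{2}$, then $(s+1,t)$ would be admissible. So $a=0$ and $\rho\ge1$, and $e_2=b_2-c_1\le q^-$. The compressed order ideal is then of type II.

Now let $w>0$. If $\gamma=0$, then $c_2=0$ and any witness is of type I. So let $\gamma\ge1$.

CLAIM 1: In any witness, every cubic monomial divides a quartic one.

Otherwise delete such a cubic monomial. If $|N_2(Y^-)|<(q+1)^-$, add a quadratic monomial in $Y^-$. If not, then $|N_2(Y^-)|\ge q+1-c_1\ge c_2+1-c_1$. In that case fewer than $c_1$ members of $N_2(Y)$ are divisible by $z_1$, and we add another one. Either way we obtain a witness for $(s,t-1)$, and the new vector $c$ is an $M$-vector because $c_2+1\le q+1\le\binom{c_1+1}{2}$. This contradicts the choice of $t$.

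Order $Y$ temporarily with $z_1$ first, and forbid its last $r$ quadratic monomials. The \emph{allowed} monomials are then the monomials in the $y_i$ and $z_i$, the products of $x_0$ with monomials in $V$, and the products of one $x_i$, $i\ge1$, with monomials in $z_2,\ldots,z_w$. An order ideal of allowed monomials satisfies (\ref{E:A}). Compressing a witness in $Y$ gives such an order ideal. By Lemma \ref{L:shakin}, the first $e_j$ allowed monomials of each degree form an order ideal $N^*$.

CLAIM 2: There is a witness $N=L\sqcup x_0M\sqcup\bigsqcup_i x_iM^{(i)}$ of allowed monomials with the following properties.
\begin{enumerate}
\item[(i)] $L$, $M$, the $M^{(i)}$ and $N(Y^-)$ are compressed in their sets of variables, and the $M^{(i)}$ are nested.
\item[(ii)] If an allowed quadratic monomial in $Y^-$ is absent, then no member of $N_2$ involves $x_1,\ldots,x_a$. If also $\rho=0$, none involves $x_0$.
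\item[(iii)] If some member of $N_3$ involves both an $x_i$ and a variable outside $Y$, then $N$ contains all allowed cubic monomials in $Y$.
\end{enumerate}

If $\rho\le1$, or if a cubic monomial of $N^*$ involves one of $x_1,\ldots,x_a$, take $N=N^*$. Properties (i)--(iii) are then immediate. For $\rho\le1$ we have $q^-=\binom\gamma2$. So in each degree $j\ge2$ a witness has no more monomials in $Y^-$ than there are monomials in the $y_i$, and $N^*$ inherits (\ref{E:B}). In the other case $N^*$ contains all allowed monomials in $Y^-$ of degree at most three, which gives (\ref{E:B}) unless $d=9$ and $j=4$. When $d=9$, choose the $e_4$ quartic monomials anew: first the allowed ones in $Y^-$, then the other members of $N^*_4$ in order. This is a witness, so by Claim 1 it has a quartic monomial involving one of $x_1,\ldots,x_a$. Hence $N^*$ already contains all allowed quartic monomials in $Y^-$.

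In the remaining case $\rho\ge2$, and $e_3$ is at most the number of allowed cubic monomials free of $x_1,\ldots,x_a$. Consider all order ideals with degree sequence $e$ that satisfy (\ref{E:B}) and contain no forbidden monomial in $Y^-$. The monomials $x_iz_1$ are permitted for the moment. Compressing a witness in $Y^-$ gives one such ideal. Rank the monomials of each degree by $\prec$. Choose $N$ to minimize the sum of the ranks of its cubic monomials and, subject to this, the sum of all ranks.

Compression in $Y^-$ preserves this class of ideals. So does compression in $V\cup\{x_1,\ldots,x_a\}$, using Lemma \ref{L:shakin}, because in each layer the monomials in the $y_i$ come first and those involving an $x_i$ come last. Hence $N$ is fixed by both operations. Let $L$ be the part of $N$ free of all the $x_i$, and let $M=\{m:x_0m\in N\}$.

Let $m\in M$, and let $\zeta\mu\preceq m$ have the same degree, with $\zeta$ a monomial in the $z_i$ and $\mu$ a monomial in the $y_i$. The second compression gives $x_0\zeta y_1^{\deg\mu}\in N$, and the first then gives $\zeta y_1\mu\in N$. So $\zeta\mu\in L$. It follows that compressing $L$ alone keeps $M$ inside $L$.

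Suppose that a cubic monomial of $N$ involves one of $x_1,\ldots,x_a$. Then $N$ contains all cubic monomials in $V$. Compress in $V\cup\{x_0,\ldots,x_a\}$. No monomial in $Y^-$ of degree at most three is lost. If $d=9$, we can restore (\ref{E:B}) by exchanging quartic monomials for lost ones. By minimality the cubic monomials are unchanged, so $M$ contains all quadratic monomials in $V$. Since $N$ is compressed in $Y^-$, it now contains all allowed cubic monomials free of $x_1,\ldots,x_a$, and at least one more. This contradicts the bound on $e_3$.

So $x_1,\ldots,x_a$ occur only in degrees at most two, and minimality shows that $L$ is compressed. By minimality again, they occur in degree two only if all allowed quadratic monomials free of them are present. We may therefore replace the quadratic monomials involving them by the first allowed ones. There are enough of these because $N^*$ exists. This gives (i) and (ii). For (iii), suppose that $M_2$ involves a variable outside $Y$. As $M$ and $L$ are compressed, we need only know that $L_3$ involves $z_2$. This holds because $x_0y_1z_2\in N$ implies $y_1^2z_2\in N$. Claim 2 is proved.

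Suppose that the hypothesis of (iii) holds. If $d=9$, choose the quartic monomials anew: first the allowed ones in $Y^-$, then the other allowed ones in $Y$, and then the old ones. By Claim 1, all allowed quartic monomials in $Y$ get chosen. Since $c$ is an $M$-vector with $c_2\le q$, there are at least $c_j$ allowed monomials of degree $j$ in $Y$. Also $c_j=0$ for $j\ge4$, except possibly when $d=9$ and $j=4$. So we have an ideal of type I.

Otherwise $N$ has the first four properties of type II. If the last one failed, then by (ii) the variable $x_a$ would divide no member of $N_2$. Deleting $x_a$ and adding an allowed quadratic monomial in $Y^-$ would give a witness for $(s+1,t)$. The new vector $c$ would be an $M$-vector because $c_2\le q\le\binom{c_1}{2}$. This contradicts the choice of $s$.
\end{proof}

\subsection{The Two Constructions}

Put $n=d+\gamma$. For each type we build a ball $\Delta_0$ with standard boundary on $[n]$, add a vertex $x_0$ by Lemma \ref{L:add}, and add $a$ more vertices by Lemma \ref{L:frame}(b).

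\medskip\noindent\emph{Type I.} Let $Z$ be the set of variables outside $Y$. Compress $N$ alternately in $Y$ and in $Z$ until nothing changes. It is then shifted, with $Y$ as right variables and $Z$ as left variables. Call the last $a+1$ right variables $x_0,\ldots,x_a$. Since $|N_2(Y)|\le q$, we have
\[
N=L\sqcup x_0M\sqcup x_1M^{(1)}\sqcup\cdots\sqcup x_aM^{(a)}.
\]
Here $M$ involves only $Z$ and the first $\rho$ right variables, and $M(Z)\supset M^{(1)}\supset\cdots\supset M^{(a)}$. The compressed order ideal in $Y$ with degree sequence $c$ is contained in $N$. It has the form $C\sqcup x_0C'\sqcup\{x_1,\ldots,x_a\}$ with $C\subset L$ and $C'\subset M$.

With a new vertex $z$, put
\[
\Delta_0=\partial(z*B_d(L))-B_d(C),\qquad E=z*n*B_{d-2}(M),\qquad F_0=n*B_{d-2}(C').
\]
For $m\in M$ we have $\sigma_d(x_0m)=\sigma_{d-2}(m)\cup\{n,n+1\}$. Deleting the outer vertex $n+1$ gives a ridge that lies in exactly one facet of $B_d(L)$, and this facet is in $B_d(C)$ if $m\in C'$. Hence $E\subset\Delta_0$ and $F_0\subset\partial E\cap\partial\Delta_0$.

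The only facet of $F_0$ containing $\kappa$ is $\lambda\cup\{1,n\}$. Obtain $F$ by continuing along the cycle $P$ through the vertices $n-1,\ldots,n-u$. These are not in $E$, since $n-u=d-1+\rho$. Add $x_0$ by Lemma \ref{L:add}.

Apply Lemma \ref{L:cycle}, deleting the edge $\{1,d-1\}$. The resulting frame contains $\phi=[d-2]\cup x_0$ and has $[d-2]$ in its boundary. The new ball contains the balls $E_i=x_0*z*B_{d-2}(M^{(i)})$, whose only boundary vertices are those of $\phi$. So Lemma \ref{L:frame}(b) applies with $v=x_0$. By linearity of $H$ and (\ref{E:r}), the final $h$-polynomial is (\ref{E:goal}).

\medskip\noindent\emph{Type II.} We first divide the boundary data. The order ideal $\tilde N=N(\{y_1,\ldots,y_{\gamma-1},x_0\})$ is compressed, and $\tilde c=(1,\gamma+1,c_2,c_3,\ldots)$ is an $M$-vector. They satisfy the inequalities of Lemma \ref{L:chain}(b). This follows from (\ref{E:B}), except in degree two when $a\ge1$, where it follows from $c_2\le q\le\gamma+1+q^-$. Write the resulting chain as
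\[
\tilde C^j=C^j\sqcup x_0C_x^{j-1}.
\]
Let $L^-=L(\{y_1,\ldots,y_{\gamma-1}\})$. Then $(C^j)$ is a chain in $L^-$, $(C_x^j)$ is a chain in $M$, and $C_x^j\subset C^j$. We also have $|C_x^1|\le\rho$. For $\rho\ge1$ this is clear. For $\rho=0$, the set $\tilde C^1\cup\tilde N_2$ has $\gamma+q^-=q\ge c_2$ members preceding $x_0$, so $C_x^1$ is empty.

Write $\sigma=\sigma_{d+1}$. Let $S=\partial B_{d+1}(L^-)$, a sphere on $[n]$, and let $\B\subset S$ be the ball of the chain $(C^j)$. Every facet of $\B$ contains the vertex $1$. Put $l=d+\rho$, and let $l^+$ be its successor on $P$.

If $w=0$, let $\Delta_0=S-\B$. If $w>0$, we insert the vertices $n+1,\ldots,n+w$ belonging to the $z_i$ in such a way that they follow $l$. Let $J=\{m:z_1m\in L\}$, where $m$ involves only the $y_i$ and $z_1$. The sphere $\partial B_{d+1}(L)$ arises from $S$ by replacing the ball $Q=n*B_{d-1}(J)$ with a ball $Q^*$. The two balls have the same boundary, and every interior face of $Q^*$ contains a new vertex. Let $\pi$ rotate the cyclic list $(l,l+1,\ldots,n,1)$ forward by two places and fix all other vertices. Thus $\pi(n)=l$ and $\pi(1)=l^+$.

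We claim that $\pi(Q)\subset S-\B$. Let $m\in J$ have degree $k$. As $L$ is compressed, $L^-$ contains all monomials in the $y_i$ of degree at most $k+1$. The image of the facet $\sigma_{d-1}(m)\cup n$ consists of $[2,d-1-2k]$ and $k+1$ disjoint pairs of neighbors on the path $d-2k,\ldots,n,1$. If the vertex $1$ is not used, this set is $\sigma(m')\setminus1$ for some $m'\in L^-$, so it is in $S$ and not in $\B$. If $1$ is used, the set is $\sigma(z_1m')\setminus(n+1)$ for some monomial $m'$ of degree at most $k$. It is then a ridge of exactly one facet of $B_{d+1}(L^-)$. It is not in $\B$, because the facets of $\B$ remain boundary ridges in every larger squeezed ball. This proves the claim.

Let $\Delta_0$ be obtained from $S-\B$ by replacing $\pi(Q)$ with $\pi(Q^*)$. It has standard boundary, and it has the same $h$-vector as $\partial B_{d+1}(L)-\B$.

Let $E$ be the ball $B_d(M)$ with its vertices renamed, in order, as
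\[
2,3,\ldots,l,\ n+1,\ldots,n+w.
\]
We check that $E\subset\Delta_0$. A facet inside $[2,l]$ is $\sigma(m)\setminus1$ for some $m\in L^-$. It misses $1$ and $l^+$, so it is in neither $\B$ nor $\pi(Q)$. A facet with last vertex $n+1$ is $\pi(\sigma(z_1m')\setminus1)$. Here $m'=1$ if $\rho=0$. If $\rho\ge1$ and the facet belongs to $m\in M$, then $m'$ is obtained from $m/z_1$ by replacing $z_1$ with the $\rho$th variable of $L$. Since $L$ is shifted, $z_1m'\in L$. Any other facet is $\pi(\sigma(z_i)\setminus1)$ for some $i\ge2$. So the facets of the last two kinds lie in $\pi(Q^*)$.

The chain $(C_x^j)$ gives a ball $F_0\subset\partial E$ with facets $\sigma(m)\setminus\{1,d+1-2j\}$, $m\in C_x^j$. Each of these lies in a facet of $\B$, so $F_0\subset\partial\Delta_0$. The facets of $F_0$ containing $\kappa$ form the join of $\lambda$ with the path $d-1,d,\ldots,d+|C_x^1|$, which ends at or before $l$. Obtain $F$ by extending this path in the other direction around $P$, from $1$ to $l^+$. This adds $n+1-l=u$ vertices, and none of them is in $E$. Add $x_0$ by Lemma \ref{L:add}.

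Apply Lemma \ref{L:cycle}, deleting an edge at $x_0$. The resulting frame contains $\phi=\lambda\cup\{l,l^+\}$ and is a cone with apex $2$. If $a\ge1$, consider the facets $\pi(\sigma(z_i)\setminus(d-1))$ of $\pi(Q^*)$. They form the join of $\lambda\cup l^+$ with the path $l,n+1,\ldots,n+w$. They are not in $E$, so they are still present. Let $E_i$ consist of the first $|M^{(i)}|$ of them, and apply Lemma \ref{L:frame}(b) with $v=2$. As before, the final $h$-polynomial is (\ref{E:goal}).

\medskip
Thus (3) implies (2). Since (2) clearly implies (1), Theorem \ref{T:main} is proved.

\section{Consequences of the Characterization}\label{S:cons}

Together with the known low-dimensional cases, Theorem \ref{T:main} shows that homology balls, triangulated balls and PL balls have the same $f$-vectors through dimension eight.

In dimensions five and six we always have $h_4\le h_3$, so the $h$-vectors of balls are the basic vectors with $h_1$ increased arbitrarily. For $d=6$ this agrees with the conjecture of Kolins \cite{Kolins}, provided that one allows $h_1$ to be increased by zero and sets aside the stacked balls. Indeed, a basic vector with $h_2\ge h_1$ satisfies his conditions, and one with $0<h_2<h_1$ does so after $h_1$ is lowered to $h_2$.

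In dimensions seven and eight it is not necessary to search through all order ideals. The proof of Claim 2 in Lemma \ref{L:normal} gives a witness that is either $N^*$ or is determined by $|M_1|$, $|M_2|$ and $|M_3|$. So the criterion involves only five auxiliary integers, including $s$ and $t$.

The requirement of a witness cannot be dropped. For $d=8$ consider
\[
h=(1,4,10,11,16,11,7,2,0),
\]
which satisfies all the Billera--Lee conditions. Suppose that $b$ is basic. Then $e_4=5$ forces $e_3=1+t\ge4$, while $c_2=3-t\ge0$. So $t=3$, and $b_2=7$ forces $s=0$. The resulting $b$ is indeed basic, with $e=(1,3,3,4,5)$, $c=(1,2,0,0,0)$ and $q=0$. A witness would have three variables and no quadratic monomial in two of them. It would then have at most three cubic monomials. Hence no homology seven-ball has this $h$-vector.

From dimension nine on, the kernel of a general linear form in degree three must also be taken into account. It has to avoid the multiples of the interior edges as well as those of the interior vertices. This leads to an extremal problem for two ideals with non-linear generators, which the compression arguments used here do not solve.

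\begin{thebibliography}{99}

\bibitem{Adi} K.~Adiprasito. Combinatorial Lefschetz theorems beyond positivity. arXiv:1812.10454, 2018.

\bibitem{APP} K.~Adiprasito, S.~A. Papadakis, and V.~Petrotou. Anisotropy, biased pairings, and the Lefschetz property for pseudomanifolds and cycles. arXiv:2101.07245, 2021.

\bibitem{BL2} L.~J. Billera and C.~W. Lee. The numbers of faces of polytope pairs and unbounded polyhedra. \emph{European J. Combin.}, 2:307--322, 1981.

\bibitem{BL1} L.~J. Billera and C.~W. Lee. A proof of the sufficiency of McMullen's conditions for $f$-vectors of simplicial convex polytopes. \emph{J. Combin. Theory Ser. A}, 31:237--255, 1981.

\bibitem{DK} G.~Danaraj and V.~Klee. Shellings of spheres and polytopes. \emph{Duke Math. J.}, 41:443--451, 1974.

\bibitem{Eis} D.~Eisenbud. \emph{Commutative Algebra with a View Toward Algebraic Geometry}. Springer, 1995.

\bibitem{Green} M.~Green. Restrictions of linear series to hyperplanes, and some results of Macaulay and Gotzmann. In \emph{Algebraic Curves and Projective Geometry}, Lecture Notes in Math. 1389, pages 76--86. Springer, 1989.

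\bibitem{GMN} L.~E. Grisales G\'omez, S.~Murai, and I.~Novik. New necessary conditions on $h$-vectors of simplicial balls. arXiv:2611.22026, 2026.

\bibitem{Kalai} G.~Kalai. Many triangulated spheres. \emph{Discrete Comput. Geom.}, 3:1--14, 1988.

\bibitem{KX} K.~Karu and E.~Xiao. On the anisotropy theorem of Papadakis and Petrotou. \emph{Algebr. Comb.}, 6:1313--1330, 2023.

\bibitem{Kolins} S.~Kolins. $f$-Vectors of triangulated balls. arXiv:0912.2091, 2009.

\bibitem{LS} C.~W. Lee and L.~Schmidt. On the numbers of faces of low-dimensional regular triangulations and shellable balls. \emph{Rocky Mountain J. Math.}, 41:1939--1961, 2011.

\bibitem{MP} J.~Mermin and I.~Peeva. Lexifying ideals. \emph{Math. Res. Lett.}, 13:409--422, 2006.

\bibitem{PP} S.~A. Papadakis and V.~Petrotou. The characteristic 2 anisotropicity of simplicial spheres. arXiv:2012.09815, 2020.

\bibitem{RS} C.~P. Rourke and B.~J. Sanderson. \emph{Introduction to Piecewise-Linear Topology}. Springer, 1972.

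\bibitem{Shakin} D.~A. Shakin. Piecewise lexsegment ideals. \emph{Sb. Math.}, 194:1701--1724, 2003.

\bibitem{Shemer} I.~Shemer. Neighborly polytopes. \emph{Israel J. Math.}, 43:291--314, 1982.

\bibitem{Stanleyg} R.~P. Stanley. The number of faces of a simplicial convex polytope. \emph{Adv. in Math.}, 35:236--238, 1980.

\bibitem{StanleyCCA} R.~P. Stanley. \emph{Combinatorics and Commutative Algebra}. Birkh\"auser, second edition, 1996.

\end{thebibliography}

\end{document}
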